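\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Clique immersions and independence number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is conjectured that a graph with $n$ vertices and independence number
$\alpha$ always has a clique immersion of order at least $n/\alpha$. For
$\alpha\ge3$, Bustamante, Quiroz, Stein and Zamora obtained order
$\lfloor n/(2.25\alpha-f(\alpha))\rfloor-1$, for an explicit nonnegative
function~$f$, and Bustamante recently lowered the denominator to
$2\alpha-\frac32$. Both proofs depend on a separate, delicate theorem for
$\alpha=2$.

We give a short proof, with denominator $2\alpha-\frac32$, which needs no such
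theorem. The only result we use is Menger's theorem.
\end{abstract}

\section{Introduction}

Hadwiger~\cite{H43} conjectured that the chromatic number $\chi(G)$ is a lower
bound for the order of a largest clique minor of $G$; a counterexample was
announced in 2026~\cite{O26}. A graph with $n$ vertices and independence
number $\alpha$ needs at least $n/\alpha$ colors, and so the conjecture has
long motivated the search for cliques of order comparable to $n/\alpha$. For
minors, Duchet and Meyniel~\cite{DM82} reached order $n/(2\alpha-1)$.

This note concerns immersions in finite simple graphs. An \emph{immersion of
$K_t$} in $G$ consists of $t$ \emph{branch vertices} and pairwise
edge-disjoint paths of $G$, one joining each pair of branch vertices. It is
\emph{strong} if no path has a branch vertex in its interior, \emph{odd} if
every path has odd length, and a \emph{$k$-immersion} if no path has more than
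$k$ edges. The following is due to Lescure and Meyniel, who asked for a strong
immersion, and to Abu-Khzam and Langston.

\begin{conjecture}[\cite{AKL03,LM89}]\label{conj}
Any graph $G$ has a clique immersion of order $\chi(G)$.
\end{conjecture}

For $n$-vertex graphs of independence number~$2$, Vergara~\cite{V17} found a
clique immersion of order $\lceil n/3\rceil$, and Gauthier, Le and
Wollan~\cite{GLW19} one of order $2\lfloor n/5\rfloor$. Dahlke~\cite{D26} has
since proved Conjecture~\ref{conj} for these graphs, and Deng and
Wu~\cite{DW26} have proved its strong version for them. For larger
independence number, the theorem we wish to reprove is the following.

\begin{theorem}[Bustamante, Quiroz, Stein and Zamora~\cite{BQSZ22}]\label{old}
Put $f(\alpha)=2.25+\sum_{i=6}^{\alpha+1}\frac1{2i}$, the sum being empty for
$\alpha\le4$. If $G$ has $n$ vertices and independence number $\alpha\ge3$,
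then $G$ has a clique immersion of order at least
$\bigl\lfloor\frac{n}{2.25\alpha-f(\alpha)}\bigr\rfloor-1$.
\end{theorem}

Bustamante~\cite{B26} streamlined the proof of Theorem~\ref{old} and raised
the order to $\lceil (n+\alpha-1)/(2\alpha-\frac32)\rceil$ for graphs with an
edge. Both proofs are inductions on $\alpha$ in which the denominator grows
by~$2$ on passing from $\alpha=2$ to $\alpha=3$. To arrive at $\frac92$ they
must therefore start from denominator at most $\frac52$, and Vergara's easy
bound is not enough. The constant $\frac52$ is obtained, in~\cite{GLW19} and
in the appendix of~\cite{B26}, by deleting an induced five-cycle and adding
two branch vertices at once. This takes a careful analysis, because the two
new families of paths compete for edges. The proofs in~\cite{D26,DW26} are
more involved still.

We show that this part of the argument can be dropped altogether, and give a
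self-contained proof of the following.

\begin{theorem}\label{main}
If $G$ has $n$ vertices and independence number at most $\alpha$, where
$\alpha\ge3$, then $G$ has a strong odd clique immersion of order at least
$n/(2\alpha-\frac32)$.
\end{theorem}

This implies Theorem~\ref{old}: the sum in $f(\alpha)$ has at most $\alpha-3$
terms, each smaller than $\frac14$, so $2.25\alpha-f(\alpha)\ge2\alpha-\frac32$.
The bound itself is not new, as that of~\cite{B26} is slightly larger. Our
contribution is the proof.

We keep the basic step of~\cite{BQSZ22}, which deletes a maximum independent
set and uses Menger's theorem to add one branch vertex. Our
Lemma~\ref{link} and our count for $\alpha\ge5$ are essentially the form given
to this step in~\cite{B26}. There are two new ideas. For $\alpha=4$, we delete
one more vertex, chosen to repair a small cut. For $\alpha\le3$, we work with
the chromatic number in place of the number of vertices. This lets us pass to
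a critical graph, where the Kempe chains used in~\cite{AKL03}
and~\cite[Section~4]{GLW19} give exactly the minimum degree that the basic
step requires. The outcome is the next result.

\begin{theorem}\label{three}
Let $t\ge1$ be an integer. If $\alpha(G)\le3$ and $\chi(G)\ge\frac32t$, then
$G$ has a strong odd immersion of $K_{t+1}$.
\end{theorem}

For $\alpha(G)\le2$, the constant $\frac32$ was obtained by Echeverr\'ia and
McDonald~\cite{EM26} and improved to $\frac54$ in~\cite{B26}. For
$\alpha(G)=3$, the constant in~\cite{B26} is $\frac94$.

The authors of~\cite{BQSZ22} also observe that their paths are short. We
recover this too.

\begin{remark}\label{short}
In Theorem~\ref{main} one can ask for a strong odd $(2\alpha-1)$-immersion.
\end{remark}

Section~\ref{tools} contains two lemmas and the proof of Theorem~\ref{three}.
Theorem~\ref{main} is proved in Section~\ref{secmain}, which closes with the
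verification of Remark~\ref{short}.

\section{Dominating sets and their cuts}\label{tools}

From now on, \emph{immersion} means strong odd immersion. We write $N[J]$ for
the set of vertices that lie in $J$ or have a neighbor in $J$, and $N[v]$ for
$N[\{v\}]$. A set $D$ is \emph{dominating} if $N[D]=V(G)$. Maximum independent
sets are dominating, and
\begin{equation}\label{drop}
\alpha(G-N[J])\le\alpha(G)-|J|\quad\text{for every independent set $J$.}
\end{equation}

\subsection{Adding a branch vertex}

A \emph{cut} of a set $D\subseteq V(G)$ is a partition $(S,T)$ of $D$ into two
nonempty sets. A vertex outside $D$ \emph{crosses} the cut if it has a
neighbor in $S$ and a neighbor in $T$. We use Menger's theorem~\cite{M27} in
this form: for vertex sets $R,M$ of a graph, either there are $t$
vertex-disjoint $R$--$M$ paths, or some set of fewer than $t$ vertices meets
all $R$--$M$ paths.

\begin{lemma}\label{link}
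Let $t\ge1$, and let $D$ be a dominating set of $G$ each of whose cuts is
crossed by at least $t$ vertices. If $G-D$ has an immersion of $K_t$, then $G$
has an immersion of $K_{t+1}$.
\end{lemma}

\begin{proof}
Let $M$ be the set of branch vertices in $G-D$, and fix $r\in D$. Form a
bipartite graph $H$ from the edges between $D$ and $V(G)\setminus D$ by
replacing each vertex of $D$ with $t$ copies. Let $R$ be the set of copies
of~$r$.

Suppose that a set $C$ with $|C|<t$ meets all $R$--$M$ paths of $H$. Every
vertex of $D$ has a copy outside $C$. Let $S$ consist of the vertices of $D$
with a copy that can be reached from $R\setminus C$ in $H-C$, and put
$T=D\setminus S$. Then $r\in S$. A vertex outside $D\cup C$ with a neighbor in
$S$ can itself be reached, so it is not in $M$ and has no neighbor in $T$.
Hence
\begin{equation}\label{sep}
\text{$C$ contains every vertex that crosses $(S,T)$, as well as $M\cap N[S]$.}
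\end{equation}
This gives $|C|\ge t$, by hypothesis if $T\neq\varnothing$, and because
$M\subseteq N[D]$ if $T=\varnothing$. So there is no such set $C$.

By Menger's theorem, $H$ has $t$ disjoint $R$--$M$ paths. As $|M|=t$, each
vertex of $M$ ends one of them and lies on no other. Identify the copies again
and shorten the resulting walks to paths from $r$ to the vertices of $M$.
These paths alternate between $D$ and its complement, so their lengths are odd
and at most $2|D|-1$. They are edge-disjoint, since they share no vertex
outside $D$, and they use no edge of $G-D$. Thus $r$ can be added as a branch
vertex.
\end{proof}

\subsection{Kempe chains and independence number three}

The next lemma is the argument on singleton colors
from~\cite[Section~4]{GLW19}.

\begin{lemma}\label{kempe}
Suppose that $G-v$ is $k$-colorable but $G$ is not. If $G$ has no immersion of
$K_{t+1}$, then $v$ has degree at least $2k-t+1$.
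\end{lemma}

\begin{proof}
Fix a $k$-coloring of $G-v$. Every color appears on a neighbor of $v$. Let $U$
be the set of neighbors of $v$ whose color appears on no other neighbor, so
that $v$ has degree at least $2k-|U|$.

Any two vertices $u,w\in U$ are joined by a path using only their two colors.
Otherwise we could swap these colors on the two-colored component containing
$u$, and give $v$ the former color of $u$. Such a path is odd and contains no
third vertex of $U$. Paths for different pairs are edge-disjoint, as they use
different pairs of colors. Together with the edges from $v$ to $U$, they form
an immersion of $K_{|U|+1}$. Hence $|U|\le t-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
We use induction on $t$. For $t=1$ an edge suffices. Let $t\ge2$, and suppose
that $G$ has no immersion of $K_{t+1}$. Put $k=\lceil\frac32t\rceil-1$.
Passing to an induced subgraph, we may assume that $G$ is not $k$-colorable
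but that $G-v$ is, for every $v$. By Lemma~\ref{kempe}, all degrees are at
least $2k-t+1\ge2t-1$.

Let $I$ be a maximum independent set. As $|I|\le3$, every cut of $I$ has a
side consisting of a single vertex $v$. The neighbors of $v$ that do not cross
this cut lie, together with $v$, in $G-N[I\setminus\{v\}]$. This graph is
complete by~\eqref{drop}, so there are at most $t-1$ such neighbors. Hence at
least $t$ vertices cross the cut. Since
$\chi(G-I)\ge\frac32t-1\ge\frac32(t-1)$, induction gives an immersion of $K_t$
in $G-I$, and Lemma~\ref{link} gives a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{secmain}

Theorem~\ref{main} is obtained from the following statement by letting $t$ be
the order of a largest clique immersion in $G$.

\begin{theorem}\label{beta}
Let $\beta_1=1$, $\beta_2=3$, and $\beta_\alpha=2\alpha-\frac32$ for
$\alpha\ge3$. Let $\alpha,t\ge1$, and let $G$ be an $n$-vertex graph with
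$\alpha(G)\le\alpha$ and no immersion of $K_{t+1}$. Then $n\le\beta_\alpha t$,
and the inequality is strict if $\alpha\in\{2,3\}$.
\end{theorem}

\begin{proof}
For $\alpha\in\{2,3\}$, Theorem~\ref{three} gives
$n\le\alpha\chi(G)<\frac32\alpha t=\beta_\alpha t$. If $\alpha=1$ then $G$ is
complete, and if $t=1$ then $G$ is edgeless, so these cases are clear too. We
continue by induction on $\alpha+t$. Let $\alpha\ge4$ and $t\ge2$, and suppose
that $n>\beta_\alpha t$. By induction, $\alpha(G)=\alpha$.

Deleting at most $\alpha+1\le\beta_\alpha$ vertices from $G$ leaves more than
$\beta_\alpha(t-1)$ vertices, and hence an immersion of $K_t$. So
Lemma~\ref{link} gives a contradiction once we find a dominating set $D$, with
$|D|\le\alpha+1$, each of whose cuts is crossed by at least $t$ vertices.

Let $I$ be a maximum independent set, and let $(S,T)$ be a cut of $I$. A vertex
that does not cross it lies in $G-N[T]$ or in $G-N[S]$. By~\eqref{drop} and
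induction, there are at most $(\beta_{|S|}+\beta_{|T|})t$ such vertices. If
$|T|\ge3$, then
$\beta_{|S|}+\beta_{|T|}\le(2|S|-1)+(2|T|-\frac32)=\beta_\alpha-1$. Therefore
\begin{equation}\label{big}
\text{a cut of $I$ with a side of size at least $3$ is crossed by more than $t$ vertices.}
\end{equation}
So we can take $D=I$, unless $\alpha=4$ and the set $X$ of vertices crossing
some cut $(\{a,a'\},\{b,b'\})$ of $I$ has size at most $t-1$.

In this remaining case, split the vertices outside $I\cup X$ into the set $A$
of those with a neighbor in $\{a,a'\}$ and the set $B$ of those with a
neighbor in $\{b,b'\}$. By~\eqref{drop}, the graph $G-N[\{b,b'\}]$ has
independence number at most $2$, and so at most $3t-1$ vertices. Its vertex
set is $A\cup\{a,a'\}$. Thus $|A|\le3t-3$, and likewise $|B|\le3t-3$. As
$|A|+|B|+|X|+4=n>\frac{13}2t$, we get
\[
|X|>\tfrac12t\qquad\text{and}\qquad |A|,|B|>\tfrac52t.
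\]
For every independent triple $J$, the graph $G-N[J]$ is complete
by~\eqref{drop}, and so has at most $t$ vertices. We use this twice. First,
taking $J=\{a,b,b'\}$ and $J=\{a',b,b'\}$ shows that
\begin{equation}\label{common}
\text{$a$ and $a'$ have more than $\tfrac12t$ common neighbors in $A$,}
\end{equation}
and the same holds for $b$, $b'$ and $B$. Second, the vertices $v$ with
$|N[v]\cap A|\le\frac12t$ include no independent triple $J$, since $N[J]$
would miss more than $\frac52t-\frac32t=t$ vertices of $A$. So there are fewer
than $3t$ such vertices, and the same holds for $B$. As $n>6t$, some vertex
$x$ satisfies
\begin{equation}\label{x}
|N[x]\cap A|>\tfrac12t\qquad\text{and}\qquad|N[x]\cap B|>\tfrac12t.
\end{equation}
Note that $x\notin I$. We claim that $D=I\cup\{x\}$ is as required.

Let $(S,T)$ be a cut of $D$ with $x\in S$. Call a vertex \emph{good} if it
crosses this cut or equals $x$. It suffices to find more than $t$ good
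vertices. If $T$ meets $\{a,a'\}$, then $A$ contains more than $\frac12t$ good
vertices: use~\eqref{common} if $T$ contains just one of $a,a'$,
and~\eqref{x} if it contains both. The same holds for $\{b,b'\}$ and $B$. So
we are done if $T$ meets both pairs. If $T$ equals one of the pairs, then the
vertices of $X$ are good as well, and again we are done. Otherwise $T$ is a
single vertex, and~\eqref{big} applies to $(I\setminus T,T)$.
\end{proof}

It remains to check the lengths of the paths, which are not needed for
Theorems~\ref{old} and~\ref{main}.

\begin{proof}[Proof of Remark~\ref{short}]
Fix $\ell\ge3$. Repeat the proofs above for graphs of independence number at
most $\ell$, with \emph{immersion} meaning strong odd $(2\ell-1)$-immersion.
The paths of Lemma~\ref{kempe} lie in two color classes, and those of
Lemma~\ref{link} have length at most $2|D|-1$. So only the use of
$D=I\cup\{x\}$ when $\ell=4$ needs attention. Let $M$ be the set of branch
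vertices of an immersion of $K_t$ in $G-(I\cup\{x\})$.

If $|M\cap A|\ge\frac12t$, run the proof of Lemma~\ref{link} with $D=I$ and
$r=a$. When $S=\{a,a'\}$, statement~\eqref{sep} gives
$C\supseteq X\cup(M\cap A)$, so $|C|>t$. Every other cut with $a\in S$ is
crossed by more than $t$ vertices, by~\eqref{big} or~\eqref{common}. So we
obtain paths of length at most $7$. The case $|M\cap B|\ge\frac12t$ is
symmetric.

Otherwise, run that proof with $D=I\cup\{x\}$ and $r=x$, leaving the vertices
of $X\setminus(M\cup\{x\})$ out of $H$. Then~\eqref{sep} holds for the
vertices that remain, so $C\cup\{x\}$ contains all good vertices of $A\cup B$.
This gives $|C|\ge t$ if $T$ meets both pairs. If
$\varnothing\ne T\subseteq\{a,a'\}$, then $C\cup\{x\}$ contains more than
$\frac12t$ vertices of $A$ and also all of $M\setminus A$, so again
$|C|\ge t$. The other pair is symmetric, and $T=\varnothing$ is treated as
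before. The paths we obtain have no interior vertex in $X$. So each of them
meets at most one of the two pairs, and has length at most $5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL03}
F.~N. Abu-Khzam and M.~A. Langston, Graph coloring and the immersion order,
in: \emph{Computing and Combinatorics}, Lecture Notes in Comput. Sci. 2697
(2003), 394--403.

\bibitem{B26}
S. Bustamante, Totally odd clique immersions in graphs with bounded
independence number, arXiv:2611.28470 (2026).

\bibitem{BQSZ22}
S. Bustamante, D.~A. Quiroz, M. Stein and J. Zamora, Clique immersions and
independence number, \emph{European J. Combin.} 106 (2022), 103550.

\bibitem{D26}
J.~C. Dahlke, The Abu-Khzam--Langston conjecture for graphs with
$\alpha(G)=2$, arXiv:2605.28159 (2026).

\bibitem{DW26}
Z. Deng and C. Wu, Strong complete immersions in graphs with independence
number two, arXiv:2611.00956 (2026).

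\bibitem{DM82}
P. Duchet and H. Meyniel, On Hadwiger's number and the stability number,
\emph{Ann. Discrete Math.} 13 (1982), 71--73.

\bibitem{EM26}
H. Echeverr\'ia and J. McDonald, Coloring graphs with independence number two
and no odd clique immersions, arXiv:2605.04022 (2026).

\bibitem{GLW19}
G. Gauthier, T.-N. Le and P. Wollan, Forcing clique immersions through
chromatic number, \emph{European J. Combin.} 81 (2019), 98--118.

\bibitem{H43}
H. Hadwiger, \"Uber eine Klassifikation der Streckenkomplexe,
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943), 133--142.

\bibitem{LM89}
F. Lescure and H. Meyniel, On a problem upon configurations contained in
graphs with given chromatic number, \emph{Ann. Discrete Math.} 41 (1989),
325--331.

\bibitem{M27}
K. Menger, Zur allgemeinen Kurventheorie, \emph{Fund. Math.} 10 (1927),
96--115.

\bibitem{O26}
OpenAI, A counterexample to Hadwiger's conjecture, preprint,
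\texttt{github.com/openai/math} (2026).

\bibitem{V17}
S. Vergara, Complete graph immersions in dense graphs, \emph{Discrete Math.}
340 (2017), 1019--1027.

\end{thebibliography}

\end{document}
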